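\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\newcommand{\hF}{\widehat{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HEG}{\mathbb{H}}
\newcommand{\HAG}{\mathbb{A}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Non-commutatively cotorsion groups and slenderness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conner, Herfort, Kent and Pave\v si\'c proved that n-slender and inverse limit slender abelian groups
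are the same, and conjectured that five notions of slenderness agree for countable groups. In the first
part of this paper we prove that three of them, n-slenderness, inverse limit slenderness and
cm-slenderness, agree for all groups of cardinality less than the continuum. This bound is sharp. We also
characterize inverse limit slender groups of any cardinality by forbidden subgroups, and determine the
quotients of the harmonic archipelago group. The main tool is an extension theorem for homomorphisms on
locally free groups. In the second part we prove the whole conjecture for linear groups, virtually
solvable groups and groups with unique roots.
\end{abstract}

\maketitle

\section{Introduction}

We first recall what is known about the competing notions of slenderness, and then state our results.

\subsection{Prior work}

A group $G$ is \emph{slender} if each homomorphism $\ZZ^\NN\to G$ depends on only finitely many
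coordinates. Specker \cite{Specker} showed that $\ZZ$ is slender. By a theorem of S\k{a}siada
\cite{Sasiada}, applied to abelian subgroups, a countable group is slender exactly when it contains
neither torsion nor $\QQ$. Nunke \cite{Nunke} described all slender abelian groups by forbidden subgroups:
one has to exclude $\ZZ^\NN$ and the non-trivial cotorsion groups.

For non-commutative $G$ other domains are more natural. Let $\hF=\varprojlim F_n$ be the inverse limit of
the free groups of finite rank, and let $\HEG\le\hF$ be the Hawaiian earring group. A group $G$ is
\begin{itemize}
\item \emph{n-slender} (Eda \cite{Eda}) if each homomorphism $\HEG\to G$ factors through the projection
to some $F_n$;
\item \emph{cm-slender}, respectively \emph{lch-slender} (Conner and Corson \cite{CC}), if each
homomorphism to $G$ from a completely metrizable, respectively locally compact Hausdorff, group has open
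kernel;
\item \emph{inverse limit slender} (Conner, Herfort, Kent and Pave\v si\'c \cite{CHKP}) if each
homomorphism to $G$ from the limit of an inverse sequence of epimorphisms factors through one of the
projections.
\end{itemize}
Theorem 1 of \cite{CHKP} says that the last condition need only be tested on $\hF$. Theorem 2 of
\cite{CHKP} gives the implications
\begin{equation}\label{eq:chain}
\text{n-slender}\ \Rightarrow\ \text{inverse limit slender}\ \Rightarrow\ \text{slender}\ \Rightarrow\
\text{lch-slender},
\end{equation}
and reverses the first two for abelian groups. Since $\hF$ is completely metrizable, cm-slender groups are
inverse limit slender too. By Corson and Varghese \cite{CV}, a group is lch-slender exactly when it
contains no torsion, no $\QQ$ and no group of $p$-adic integers. Thus the last implication in
\eqref{eq:chain} is reversible for countable groups.

It is conjectured in \cite{CHKP} that all five notions agree for countable groups. Corson and Kazachkov
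\cite[Section 3]{CK} record as open whether n-, cm- and lch-slenderness agree below the cardinality
$2^{\aleph_0}$. So far such statements have been checked one class at a time, for example for small
abelian groups \cite{CC}, for virtually poly-free groups \cite{CK}, and most recently, by Conner, Corson
and Kent \cite{CCK}, for residually finite groups of cardinality less than $2^{\aleph_0}$.

The usual method goes back to Higman \cite{Higman}. A discontinuous homomorphism forces equations such as
$y_n=a_ny_{n+1}^{k_n}$ to be simultaneously solvable in the target, and one shows that they are not.
Herfort and Hojka \cite{HH} studied such systems, with one unknown at each level, under the name
\emph{Higman completeness}, and proved that they characterize cotorsion among abelian groups. To compare
the notions of slenderness in general one needs a converse, which builds a homomorphism out of solutions
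of equations. The constructions from scratch that we know of use injectivity properties of an abelian
target, or compactness of the target as in \cite{CS,Tlas}.

\subsection{Our contribution}

We obtain such a converse by allowing several unknowns at each level. Call a group $K$
\emph{non-commutatively cotorsion}, or \emph{n-cotorsion}, if every system
$$\bar y_n=w_n(\bar y_{n+1}),\qquad n=1,2,\ldots,$$
has a solution in $K$. Here $\bar y_n$ is a finite tuple of unknowns and $w_n$ is a tuple of words with
coefficients in $K$. Our main result is the following.

\medskip\noindent
\textbf{Theorem 1.} (Theorem \ref{thm:main}) \emph{For a group $G$ of cardinality less than
$2^{\aleph_0}$ the following are equivalent: $G$ is n-slender; $G$ is cm-slender; $G$ is inverse limit
slender; $G$ has no non-trivial n-cotorsion subgroup.}
\medskip

At cardinality $2^{\aleph_0}$ no two of these conditions are equivalent (Example \ref{ex:sharp}). For
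groups of any size there is an analogue of Nunke's theorem, which replaces the test group of \cite{CHKP}
by a condition on subgroups.

\medskip\noindent
\textbf{Theorem 2.} (Theorem \ref{thm:nunke}) \emph{A group is inverse limit slender if, and only if, it
contains neither a non-trivial n-cotorsion group nor the limit of an inverse sequence of non-injective
epimorphisms.}
\medskip

Both results rest on an extension theorem. We call a subgroup $A$ of a locally free group $B$ a
\emph{local factor} if $A\cap L$ is a free factor of $L$ for every finitely generated $L\le B$.

\medskip\noindent
\textbf{Theorem 3.} (Theorems \ref{thm:extension} and \ref{thm:archipelago}) \emph{A group $K$ is
n-cotorsion if, and only if, every homomorphism to $K$ from a local factor of a locally free group extends
to the whole group. The quotients of the harmonic archipelago group are exactly the n-cotorsion groups of
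cardinality at most $2^{\aleph_0}$.}
\medskip

We do not settle the conjecture of \cite{CHKP} for all countable groups. Theorem 1 leaves a single
implication, and shows that it is equivalent to the assertion that every non-trivial countable n-cotorsion
group contains torsion or $\QQ$. We verify this in three cases, with no assumption of finite generation or
residual finiteness.

\medskip\noindent
\textbf{Theorem 4.} (Theorem \ref{thm:classes}) \emph{Let $G$ be a countable group which is linear over
some field, is virtually solvable, or has unique roots. Then each of the five slenderness conditions holds
if, and only if, $G$ is torsion-free and does not contain $\QQ$.}

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and shows how n-cotorsion groups arise as images. Section
\ref{sec:local} contains the key step: a local factor can be enlarged by countably many elements at a
time. We deduce Theorem 3 in Section \ref{sec:extension}, and Theorems 1 and 2 in Section
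\ref{sec:slender}. Section \ref{sec:applications} proves Theorem 4.

\section{Preliminaries on infinite words and systems of equations}\label{sec:prelim}

Let $F_n$ be free on $x_1,\ldots,x_n$, and let $F_{n+1}\to F_n$ delete $x_{n+1}$. The limit $\hF$, with
projections $p_n$, is a completely metrizable group. It contains the free group on all the $x_i$. Let
$\hF\gen{m}$ be the closed subgroup of those $g$ for which no reduced word $p_n(g)$ involves
$x_1,\ldots,x_m$.

The group $\HEG$ consists of those $g\in\hF$ such that, for each $i$, the number of occurrences of
$x_i^{\pm1}$ in $p_n(g)$ is bounded in $n$. Put $\HEG\gen m=\HEG\cap\hF\gen m$. We use the standard
decomposition $\HEG=F_m*\HEG\gen m$ (see \cite[Section 2]{CK}). It shows that $G$ is n-slender exactly
when each homomorphism $\HEG\to G$ kills some $\HEG\gen m$. The \emph{harmonic archipelago group} $\HAG$
is the quotient of $\HEG$ by the normal closure of all the $x_i$ (see \cite{CHM}).

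\begin{defn}
A map $K^s\to K^r$ is \emph{polynomial} if its coordinates are words in $s$ variables with coefficients in
the group $K$. We say that $K$ is \emph{n-cotorsion} if, for all integers $r_n\ge0$ and all polynomial
maps $w_n\colon K^{r_{n+1}}\to K^{r_n}$, there are $\bar y_n\in K^{r_n}$ with
\begin{equation}\label{eq:system}
\bar y_n=w_n(\bar y_{n+1})\qquad(n\ge1).
\end{equation}
\end{defn}

\begin{rmk}\label{rmk:abelian}
Quotients of n-cotorsion groups are n-cotorsion, and so are compact Hausdorff groups. For abelian $K$, all
systems \eqref{eq:system} with given linear parts are solvable exactly when
$\varprojlim^1\Hom(\ZZ^{r_n},K)=\Ext(\varinjlim\ZZ^{r_n},K)$ vanishes. These direct limits are
torsion-free and $\QQ$ is one of them. Hence an abelian group is n-cotorsion if, and only if, it is
cotorsion.
\end{rmk}

The remaining arguments of this section are known for one unknown at each level; see \cite{HH} and
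\cite[Section 3]{CK}. We give them in the form that we need.

\begin{lem}\label{lem:solve}
Let $m_1\le m_2\le\cdots$ tend to infinity. If the coefficients of $w_n$ lie in $\HEG\gen{m_n}$, then
\eqref{eq:system} has a solution with the entries of $\bar y_n$ in $\HEG\gen{m_n}$.
\end{lem}

\begin{proof}
For $N\ge n$ put $\bar y_n^N=w_n\circ\cdots\circ w_N(1)$. The tuple $p_m(w_N(1))$ is trivial once
$m_N\ge m$, so $p_m(\bar y_n^N)$ is eventually independent of $N$. The limits $\bar y_n$ solve the system
and have entries in $\hF\gen{m_n}$. Given $i$, take $N>n$ with $m_N\ge i$. Each entry of $\bar y_n$ is a
finite word in elements of $\HEG$ and entries of $\bar y_N$, and the latter do not involve $x_i$. So $x_i$
occurs a bounded number of times in its projections.
\end{proof}

\begin{prop}\label{prop:images}
\begin{enumerate}
\item If $\varphi\colon\HEG\to G$ is a homomorphism and $\varphi(\HEG\gen m)=K$ for all large $m$, then
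$K$ is n-cotorsion.
\item If $T$ is a completely metrizable group and $\varphi\colon T\to G$ is a homomorphism, then
$K=\varphi(\overline{\ker\varphi})$ is n-cotorsion.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a system \eqref{eq:system} over $K$. For (1), fix a large $m$, lift the coefficients of $w_n$ to
$\HEG\gen{m+n}$, and apply $\varphi$ to the solution given by Lemma \ref{lem:solve}.

For (2) we may assume $T=\overline{\ker\varphi}$. Every element of $K$ then has lifts arbitrarily close to
$1$. Fix a complete metric on $T$. We choose lifts $\tilde w_N$ of $w_N$ one after another, and put
$\bar y_n^N=\tilde w_n\circ\cdots\circ\tilde w_N(1)$. As the coefficients of $\tilde w_N$ tend to $1$, so
does $\tilde w_N(1)$. We can therefore arrange that $\bar y_n^N$ is within $2^{-N}$ of $\bar y_n^{N-1}$
for all $n<N$. The limits over $N$ exist and solve the lifted system, and their images solve
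\eqref{eq:system}.
\end{proof}

The next lemma is essentially \cite[Theorem 4.4]{CaC} together with \cite[Proposition 3.5]{CC}.

\begin{lem}\label{lem:small}
Let $|G|<2^{\aleph_0}$.
\begin{enumerate}
\item For every homomorphism $\varphi\colon\HEG\to G$ the chain $\varphi(\HEG\gen m)$ is eventually
constant.
\item For every homomorphism $\varphi\colon T\to G$ with $T$ completely metrizable,
$\overline{\ker\varphi}$ is open.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there are $m_1<m_2<\cdots$ and $g_j\in\HEG\gen{m_j}$ with
$\varphi(g_j)\notin\varphi(\HEG\gen{m_{j+1}})$. For $\varepsilon\in\{0,1\}^\NN$ solve
$y_j=g_j^{\varepsilon_j}y_{j+1}$ by Lemma \ref{lem:solve}. If two sequences first differ at $j$ and give
the same $\varphi(y_1)$, then $\varphi(g_j)\in\varphi(\HEG\gen{m_{j+1}})$. So $\varphi(y_1)$ takes
$2^{\aleph_0}$ values, a contradiction.

(2) If $N=\overline{\ker\varphi}$ is not open, then its cosets have empty interior. As $N$ is closed, each
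non-empty open set contains the closures of two non-empty open sets $U_0,U_1$ of arbitrarily small diameter
with $U_0^{-1}U_1\cap N=\emptyset$. Iterating this and using completeness, we find $2^{\aleph_0}$ points in
distinct cosets of $N$. But the index of $N$ is at most $|G|$.
\end{proof}

\section{Local factors of locally free groups}\label{sec:local}

We use the following classical facts. Free groups of finite rank are Hopfian. Free factors are malnormal.
If $P$ is a free factor of a free group $J$ and $L\le J$, then $P\cap L$ is a free factor of $L$, by the
Kurosh subgroup theorem. Consequently, if $J$ has finite rank, then a proper inclusion of free factors
raises the rank, and each subset $S$ lies in a smallest free factor $[S]_J$. If $S\subseteq L\le J$ and
$L$ is finitely generated, then $[S]_L\le[S]_J$.

Throughout this section $B$ is a locally free group.

\begin{defn}
A subgroup $A\le B$ is a \emph{local factor} if $A\cap L$ is a free factor of $L$ for each finitely
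generated $L\le B$.
\end{defn}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A subgroup $A$ is a local factor if, and only if, for each finitely generated $L$ and each finite
$S\subseteq A\cap L$ there is a finitely generated $J\ge L$ with $[S]_J\le A$.
\item Local factors are malnormal, and the union of a chain of local factors is a local factor.
\item If $A$ is a local factor and $L_0$ is finitely generated, then there are a finitely generated
$L\ge L_0$ and a subgroup $C$ with $L=(L\cap A)*C$ and $\gen{A,L_0}=A*C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For necessity take $J=L$. Conversely, the condition implies that the groups $[S]_L$ form a directed
family of free factors of $L$ with union $A\cap L$. A member of maximal rank equals this union.

(2) If $1\ne a\in A$ and $tat^{-1}\in A$, then malnormality of $A\cap\gen{a,t}$ in $\gen{a,t}$ gives
$t\in A$. The assertion about chains follows from (1).

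(3) Among the groups $L=\gen{L_0,S}$ with $S\subseteq A$ finite, choose one that minimizes
$\rk L-\rk(L\cap A)$. Write $L=(L\cap A)*C$. Let $L_1=\gen{L,S_1}$ with $S_1\subseteq A$ finite. The
natural map $(L_1\cap A)*C\to L_1$ is onto, and by minimality the rank of its target is at least the rank
of its source. By the Hopf property it is an isomorphism. Taking the union over $S_1$ gives
$\gen{A,L_0}=A*C$.
\end{proof}

Our examples come from inverse limits. Their local freeness goes back to Higman \cite{Higman}.

\begin{lem}\label{lem:limit}
Let $D=\varprojlim D_n$ be the limit of an inverse sequence of free groups. Let $E\subseteq D$ be such that
each finite subset of $E$ maps bijectively onto part of a basis of $D_n$ for all large $n$. Then $D$ is
locally free and $E$ freely generates a local factor. In particular, the $x_i$ freely generate a local
factor of $\hF$.
\end{lem}

\begin{proof}
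Let $L\le D$ be finitely generated, with images $L_n\le D_n$. The maps $L_{n+1}\to L_n$ are onto and the
ranks are bounded, so these maps are eventually isomorphisms. Hence $L\to L_n$ is an isomorphism for large
$n$, and $L$ is free. If $E_0\subseteq E\cap L$ is finite, then for large $n$ its image freely generates a
free factor of $D_n$, hence of $L_n$. So $E_0$ freely generates a free factor of $L$. Now apply Lemma
\ref{lem:basic}(1).
\end{proof}

Dyer and Scott \cite{DS} proved that the fixed subgroup of a periodic automorphism of a free group is a
free factor. We need a relative version for involutions. Its proof realizes a finite group of automorphisms
on a graph, as in Culler \cite{Culler}.

\begin{lem}\label{lem:involution}
Let $J$ be a free group of finite rank, $\sigma$ an automorphism with $\sigma^2=1$, and $P$ a free factor
with $\sigma(P)=P$. Put $R=\Fix\sigma$. Then $[P\cup R]_J$ is contained in the subgroup generated by $P$,
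$R$ and all $t\in J$ with $tPt^{-1}\cap R\ne1$. In particular, taking $P=1$, the group $R$ is a free factor.
\end{lem}

\begin{proof}
The double $\Phi=J*_PJ$ is free of finite rank. We identify $J$ with its first copy. Let $\tau$ exchange the
two copies, so that $\Fix\tau=P$. Let $\tilde\sigma$ act as $\sigma$ on each copy, and put
$\tilde R=\Fix\tilde\sigma$. These automorphisms commute, and define an action of $\Gamma=(\ZZ/2)^2$ on
$\Phi$.

By Karrass, Pietrowski and Solitar \cite{KPS}, a finitely generated virtually free group acts without
inversions on a tree, with finite stabilizers and finite quotient. Apply this to $\Phi\rtimes\Gamma$. Then
$\Phi$ acts freely and $\Gamma$ fixes a vertex. The quotient by $\Phi$ is a finite graph $X$ on which
$\Gamma$ acts with a fixed vertex $v$, inducing the given action on $\pi_1(X,v)=\Phi$. After a subdivision,
fixed sets are subgraphs.

Let $Y$ and $Z$ be the components of $v$ in the fixed sets of $\tau$ and $\tilde\sigma$. Every element of
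$\Phi$ is represented by a unique reduced edge loop. Hence $\pi_1(Y,v)=P$ and $\pi_1(Z,v)=\tilde R$.

Let $W_0,\ldots,W_m$ be the components of $Y\cap Z$. Number them so that $v\in W_0$, the graphs
$W_1,\ldots,W_k$ are not trees, and $W_{k+1},\ldots,W_m$ are trees. Let $U$ be obtained from disjoint copies
of $Y$ and $Z$ by gluing along $W_0,\ldots,W_k$ only. We get $Y\cup Z$ from $U$ by identifying $m-k$ pairs
of disjoint trees, and up to homotopy each identification attaches an arc. So $\pi_1(U,v)$ maps
isomorphically onto a free factor $E$ of $\pi_1(Y\cup Z,v)$, which is in turn a free factor of $\Phi$.

For $1\le j\le k$ choose a vertex $v_j\in W_j$ and paths $\alpha_j$ in $Z$ and $\beta_j$ in $Y$ from $v$ to
$v_j$. Put $t_j=[\alpha_j\beta_j^{-1}]$. By van Kampen's theorem,
$$E=\gen{P,\tilde R,t_1,\ldots,t_k}.$$
If $\lambda_j$ is an essential loop in $W_j$ at $v_j$, then $a_j=[\beta_j\lambda_j\beta_j^{-1}]$ is a
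non-trivial element of $P$ and $t_ja_jt_j^{-1}\in\tilde R$.

Let $f\colon\Phi\to J$ be the folding retraction. It satisfies $f\tilde\sigma=\sigma f$, so
$f(\tilde R)=R$. The group $E\cap J$ is a free factor of $J$ containing $P\cup R$, and
$$E\cap J\le f(E)=\gen{P,R,f(t_1),\ldots,f(t_k)}.$$
Since $1\ne f(t_j)a_jf(t_j)^{-1}\in R$, the lemma follows.
\end{proof}

We can now prove the key proposition. The involution in its proof comes from the symmetry of linear
disjointness, a device familiar from stability theory.

\begin{prop}\label{prop:step}
Let $A$ be a local factor of $B$ and let $b\in B$. There is a countable subgroup $Q$ containing $b$ such
that $\gen{A,Q}$ is a local factor of $B$.
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $Q$.} The group $B$ embeds in an ultraproduct of its finitely generated
subgroups, and each of these embeds in $SL_2(\QQ)$. So we may assume that $B\le SL_2(\Omega)$ for a field
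$\Omega$. For a finite tuple $\bar c$ in $B$ and a subfield $k\subseteq\Omega$, let $k[\bar c]$ be the
algebra generated by the matrix entries of $\bar c$. Let $I(\bar c/k)$ be the ideal of polynomials over $k$
that vanish at these entries.

There is a countable subfield $k$ such that $Q=B\cap SL_2(k)$ contains $b$ and satisfies the following.
\begin{enumerate}
\item[(i)] For every finitely generated subfield $k_0\subseteq k$, all $m,n\ge0$ and every
$\bar c\in A^m\times B^n$, there is $\bar c'\in(A\cap Q)^m\times Q^n$ with $I(\bar c'/k_0)=I(\bar c/k_0)$.
\item[(ii)] If $r\in Q$ is conjugate in $B$ to an element of $A$, then $r\in qAq^{-1}$ for some $q\in Q$.
\end{enumerate}
Indeed, a countable field has countably many finitely generated subfields, and by the Hilbert basis theorem
each of them gives only countably many ideals. Start with the field generated by the entries of $b$. Adjoin
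the entries of one tuple for each $k_0,m,n$ and each ideal that occurs in (i), and of one conjugator for each
$r$ in (ii). Repeat this countably many times and take the union.

\emph{Step 2: an involution.} We claim that each finitely generated $L\le B$ lies in a finitely generated
$J\le B$ with an automorphism $\sigma$ such that $\sigma^2=1$ and
\begin{equation}\label{eq:swap}
J=\gen{L,\sigma L},\qquad\sigma L\le Q,\qquad\sigma(L\cap A)\le A,\qquad L\cap\Fix\sigma=L\cap Q.
\end{equation}
Choose generators $\bar c\in A^m\times B^n$ of $L$ of which the first $m$ generate $L\cap A$. Choose a
finitely generated field $k_0\subseteq k$ containing the coefficients of a finite generating set of
$I(\bar c/k)$. Then $I(\bar c/k)$ is generated by $I(\bar c/k_0)$, so multiplication
\begin{equation}\label{eq:disjoint}
k\otimes_{k_0}k_0[\bar c]\longrightarrow k[\bar c]
\end{equation}
is an isomorphism. Take $\bar c'$ from (i). As $k_0[\bar c']\subseteq k$, the map \eqref{eq:disjoint}
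restricts to an isomorphism
$$k_0[\bar c']\otimes_{k_0}k_0[\bar c]\cong k_0[\bar c',\bar c].$$
The two factors are presented by the same ideal. Exchanging them gives a $k_0$-algebra automorphism of
$k_0[\bar c',\bar c]$ that exchanges $\bar c$ and $\bar c'$. Applied to matrix entries, it gives an
automorphism $\sigma$ of $J=\gen{\bar c,\bar c'}$ with $\sigma^2=1$.

The first three properties in \eqref{eq:swap} hold by the choice of $\bar c'$. An element of $L\cap Q$ has
entries in $k\cap k_0[\bar c]$, which equals $k_0$ by \eqref{eq:disjoint}, so it is fixed. Conversely, a
fixed element of $L$ lies in $\sigma L\le Q$. This proves the claim.

\emph{Step 3: $Q$ is a local factor.} In \eqref{eq:swap} the group $\Fix\sigma$ is a free factor of $J$, by
Lemma \ref{lem:involution}. Hence $L\cap Q$ is a free factor of $L$.

\emph{Step 4: $\gen{A,Q}$ is a local factor.} Let $L_0$ be finitely generated and let
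$S\subseteq L_0\cap\gen{A,Q}$ be finite. Enlarge $L_0$ so that $S\subseteq\gen{L_0\cap A,L_0\cap Q}$. By
Step 3 and Lemma \ref{lem:basic}(3) there is a finitely generated $L\ge L_0$ with
$$L=R*C,\qquad R=L\cap Q,\qquad\gen{Q,L}=Q*C.$$
Take $J$ and $\sigma$ as in \eqref{eq:swap}. Since $R\le\sigma L\le Q$, we have
$$J=\sigma L*C=R*\sigma C*C.$$
The automorphism $\sigma$ fixes $R$ pointwise and exchanges the other two factors. Normal forms show that
$\Fix\sigma=R$.

Let $P=[(L\cap A)\cup\sigma(L\cap A)]_J$. This free factor is $\sigma$-invariant. It lies in $A$ because
$A\cap J$ is a free factor of $J$. Moreover $S\subseteq\gen{P,R}$.

Suppose that $t\in J$ and $tat^{-1}=r$, where $1\ne a\in P$ and $r\in R$. By (ii) there is $q\in Q$ with
$q^{-1}rq\in A$. Malnormality of $A$ gives $q^{-1}t\in A$, so $t\in\gen{A,Q}$. Lemma \ref{lem:involution}
now yields
$$[S]_J\le[P\cup R]_J\le\gen{A,Q},$$
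and Lemma \ref{lem:basic}(1) completes the proof.
\end{proof}

\section{Non-commutatively cotorsion groups as injective objects}\label{sec:extension}

An abelian group is cotorsion exactly when homomorphisms to it extend from pure subgroups of torsion-free
groups. The next theorem is the non-commutative counterpart. Extending along small steps is a standard
strategy for flat modules (compare \cite{BEE}), and Proposition \ref{prop:step} makes it available here.

\begin{thm}\label{thm:extension}
For a group $K$ the following are equivalent.
\begin{enumerate}
\item $K$ is n-cotorsion.
\item If $A$ is a local factor of a locally free group $B$, then every homomorphism $A\to K$ extends to $B$.
\item For every sequence $(k_i)$ in $K$ there is a homomorphism $\hF\to K$ with $x_i\mapsto k_i$.
\item For every sequence $(k_i)$ in $K$ there is a homomorphism $\HEG\to K$ with $x_i\mapsto k_i$.
\end{enumerate}
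\end{thm}

\begin{proof}
Assume (1), and let a homomorphism $A\to K$ be given. By Lemma \ref{lem:basic}(2) and Zorn's lemma, it has a
maximal extension $\varphi\colon A'\to K$ to a local factor. Suppose that $b\in B\setminus A'$. Proposition
\ref{prop:step} gives a countable subgroup $Q=\{q_1,q_2,\ldots\}$ containing $b$ such that $\gen{A',Q}$ is a
local factor. By Lemma \ref{lem:basic}(3),
$$A_n:=\gen{A',q_1,\ldots,q_n}=A'*C_n,$$
where $C_n$ is free on a finite tuple $\bar c_n$. Since $A_n\le A_{n+1}$, we can write
$\bar c_n=u_n(\bar c_{n+1})$ for a tuple $u_n$ of words with coefficients in $A'$. Apply $\varphi$ to the
coefficients to obtain polynomial maps $w_n$ over $K$, and let $(\bar y_n)$ solve \eqref{eq:system}.

Define $\varphi_n\colon A_n\to K$ to be $\varphi$ on $A'$ and to send $\bar c_n$ to $\bar y_n$. Then
$\varphi_{n+1}(\bar c_n)=w_n(\bar y_{n+1})=\bar y_n$, so $\varphi_{n+1}$ extends $\varphi_n$. The union of
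these maps extends $\varphi$ to $\gen{A',Q}$, which contradicts maximality. This proves (2).

Lemma \ref{lem:limit} shows that (2) implies (3), and restriction shows that (3) implies (4).

Assume (4) and consider a system \eqref{eq:system}. Replace all occurrences of coefficients by pairwise
distinct generators $x_i$, using indices $i>n$ in $w_n$. The new system has a solution in $\HEG$ by Lemma
\ref{lem:solve}. A homomorphism sending each of these generators to the coefficient it replaced carries this
solution to a solution in $K$.
\end{proof}

The next proof uses telescoping infinite products. For countable targets this device is due to Conner; see
\cite[Section 2]{Corson}.

\begin{thm}\label{thm:archipelago}
A group is a quotient of $\HAG$ if, and only if, it is n-cotorsion and has cardinality at most
$2^{\aleph_0}$. Every non-trivial n-cotorsion group receives a non-trivial homomorphism from $\HAG$.
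\end{thm}

\begin{proof}
We have $|\HAG|\le2^{\aleph_0}$, and each $\HEG\gen m$ maps onto $\HAG$. So the conditions are necessary by
Proposition \ref{prop:images}(1). It remains to show that if $K$ is n-cotorsion, then every subset
$S\subseteq K$ with $|S|\le2^{\aleph_0}$ lies in the image of a homomorphism $\HAG\to K$.

Let $D_n$ be free on the binary strings of length $n$, and let $D=\varprojlim D_n$ under truncation. Each
infinite binary sequence $\beta$ defines an element $d_\beta\in D$. By Lemma \ref{lem:limit} these elements
freely generate a local factor. Theorem \ref{thm:extension} gives $\psi\colon D\to K$ such that
$\psi(d_\beta)=1$ whenever $\beta$ is eventually zero, and the remaining values $\psi(d_\beta)$ include $S$.

List the finite binary strings as $s_1,s_2,\ldots$, and put
$$e_i=d_{s_i000\cdots}^{-1}\,d_{s_i100\cdots}.$$
The element $e_i$ is trivial in $D_n$ when $s_i$ has length at least $n$. Hence $x_i\mapsto e_i$ defines a
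continuous homomorphism $\theta\colon\hF\to D$. The composite $\psi\theta$ kills every $x_i$, so it induces
a homomorphism on $\HAG$.

Let $\beta$ have infinitely many ones, and let $s_{i_1},s_{i_2},\ldots$ be, in order, the initial segments
of $\beta$ that are followed by a one. The product $g=x_{i_1}x_{i_2}\cdots$ lies in $\HEG$. The product
$e_{i_1}e_{i_2}\cdots$ telescopes to $d_{000\cdots}^{-1}d_\beta$. Thus $\psi\theta(g)=\psi(d_\beta)$.
\end{proof}

\section{Comparison of slenderness conditions}\label{sec:slender}

\begin{lem}\label{lem:obstruction}
An inverse limit slender group has no non-trivial n-cotorsion subgroup.
\end{lem}

\begin{proof}
If $K$ is n-cotorsion and $1\ne k\in K$, then Theorem \ref{thm:extension} gives a homomorphism $\hF\to K$
sending every $x_i$ to $k$. It does not factor through any $p_n$.
\end{proof}

\begin{thm}\label{thm:main}
For a group $G$ with $|G|<2^{\aleph_0}$ the following are equivalent.
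\begin{enumerate}
\item $G$ is n-slender.
\item $G$ is cm-slender.
\item $G$ is inverse limit slender.
\item $G$ has no non-trivial n-cotorsion subgroup.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (1) and (2) implies (3) by \cite{CHKP}, as recalled in the Introduction. Lemma
\ref{lem:obstruction} shows that (3) implies (4).

Assume (4). Given $\varphi\colon\HEG\to G$, the chain $\varphi(\HEG\gen m)$ is eventually constant by Lemma
\ref{lem:small}. Its final value is n-cotorsion by Proposition \ref{prop:images}, hence trivial. This proves
(1). Given $\varphi\colon T\to G$ with $T$ completely metrizable, Proposition \ref{prop:images} shows that
$\varphi(\overline{\ker\varphi})$ is trivial. So $\ker\varphi=\overline{\ker\varphi}$, which is open by Lemma
\ref{lem:small}. This proves (2).
\end{proof}

\begin{example}\label{ex:sharp}
For groups of cardinality $2^{\aleph_0}$ the four conditions are pairwise inequivalent. The group $\ZZ^\NN$
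is not slender. It satisfies (4) by Remark \ref{rmk:abelian}, since each of its non-trivial subgroups maps
onto $\ZZ$. The group $\HEG$ is cm-slender \cite[Section 2]{CK} and is plainly not n-slender.

Finally, let $S$ be the group of integer sequences with $\|a\|=\sum_n2^{-n}|a_n|<\infty$. It is complete and
non-discrete in this norm, so it is not cm-slender. If $\varphi\colon\ZZ^\NN\to S$ is a homomorphism, then
its coordinates are continuous by Specker's theorem. So the sets $\{x:\|\varphi(x)\|\le M\}$ are closed. By
Baire's theorem $\varphi$ is bounded on an open subgroup, and hence vanishes there. Thus $S$ is slender.
Being abelian, it is n-slender \cite[Theorem 3.3]{Eda}.
\end{example}

Without the bound on cardinality, condition (4) is equivalent to a weaker form of automatic continuity.

\begin{cor}\label{cor:closed}
For an arbitrary group $G$ the following are equivalent.
\begin{enumerate}
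\item $G$ has no non-trivial n-cotorsion subgroup.
\item Every homomorphism from a completely metrizable group to $G$ has closed kernel.
\item Every homomorphism $\hF\to G$ has closed kernel.
\item Every homomorphism $\HAG\to G$ is trivial.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:archipelago} shows that (1) and (4) are equivalent. By Proposition \ref{prop:images}, (1)
implies (2), of which (3) is a special case. If (1) fails, then the proof of Theorem \ref{thm:archipelago}
gives a non-trivial homomorphism $\psi\theta\colon\hF\to G$ that kills every $x_i$. Its kernel is dense and
proper, so (3) fails.
\end{proof}

\begin{thm}\label{thm:nunke}
A group $G$ is inverse limit slender if, and only if, it contains neither a non-trivial n-cotorsion group
nor the limit of an inverse sequence of non-injective epimorphisms.
\end{thm}

\begin{proof}
Subgroups of the first kind are excluded by Lemma \ref{lem:obstruction}. The inclusion of a subgroup of the
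second kind does not factor through a projection, because no projection is injective.

Conversely, suppose that there are no such subgroups. By \cite[Theorem 1]{CHKP} it suffices to show that
every $\varphi\colon\hF\to G$ factors through some $p_n$. The kernel $N$ is closed by Corollary
\ref{cor:closed}. Put $H_n=F_n/p_n(N)$. The natural map $\hF\to\varprojlim H_n$ has kernel $\overline N=N$.
It is onto: since $p_{n+1}(N)\to p_n(N)$ is onto, compatible coset representatives can be chosen
recursively. So $\varprojlim H_n$ embeds in $G$. If infinitely many of the maps $H_{n+1}\to H_n$ were
non-injective, a subsequence would contradict the hypothesis. Hence they are eventually isomorphisms, and
$\ker p_n\le N$ for large $n$.
\end{proof}

\section{Applications to linear and solvable groups}\label{sec:applications}

By Theorem \ref{thm:main} and S\k{a}siada's theorem, the conjecture of \cite{CHKP} holds if, and only if,
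every non-trivial countable n-cotorsion group contains torsion or $\QQ$. We now prove this for three classes.
First we note that the shape of \eqref{eq:system} can be relaxed.

\begin{lem}\label{lem:acyclic}
Let $K$ be n-cotorsion and let $V$ be a countable linearly ordered set. For $v\in V$ let $w_v$ be a word,
with coefficients in $K$, in finitely many unknowns $y_{v'}$ with $v'>v$. Then the equations $y_v=w_v$ have a
common solution in $K$.
\end{lem}

\begin{proof}
Enumerate $V$ as $v_1,v_2,\ldots$, without regard to the order. Let $V_n$ index the unknowns that occur in
the first $n$ equations, and let $X_n\subseteq K^{V_n}$ be the solution set of these equations. Back
substitution gives a polynomial bijection $K^{V_n\setminus\{v_1,\ldots,v_n\}}\to X_n$ whose inverse is the
projection. In these coordinates the restriction maps $X_{n+1}\to X_n$ are polynomial. So
$\varprojlim X_n\ne\emptyset$.
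\end{proof}

The next proof encodes in a system of equations a function that has no infinite backward orbit. It prescribes
one value at a time by means of products of conjugates, in the spirit of the interpolation theorem of Maurer
and Rhodes \cite{MR}.

\begin{prop}\label{prop:linear}
A countable n-cotorsion group $K$ which is linear over a field is virtually solvable.
\end{prop}

\begin{proof}
We work over an algebraically closed field. Let $\mathbf G$ be the identity component of the Zariski closure
of $K$. Then $K_0=K\cap\mathbf G$ is dense in $\mathbf G$, and is normal of some finite index $e$ in $K$.
Suppose that $\mathbf G$ is not solvable. Then it has a quotient $\pi\colon\mathbf G\to\mathbf S$, where
$\mathbf S$ is a connected algebraic group of dimension $\ell>0$ that is non-abelian and simple as an abstract
group. Put
$$\mu(g;z_1,\ldots,z_\ell)=\prod_{i=1}^{\ell}z_i^{-1}gz_i.$$

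For $1\ne g\in\mathbf S$ the map $\mu(g;\cdot)\colon\mathbf S^\ell\to\mathbf S$ is dominant. To see this, let
$C$ be the conjugacy class of $g$, and let $Y_j$ be the closure of the set of products of $j$ elements of $C$.
Each $Y_j$ is irreducible. If $\dim Y_j=\dim Y_{j+1}$, then $Y_jc=Y_{j+1}$ for all $c\in C$. In that case
$Y_j$ is invariant under right multiplication by $CC^{-1}$, which generates $\mathbf S$, and so
$Y_j=\mathbf S$. It follows that $Y_\ell=\mathbf S$.

List the infinite group $\pi(K_0)$ without repetitions as $\gamma_1,\gamma_2,\ldots$, and choose $k_n\in K_0$
with $\pi(k_n)=\gamma_n$. We apply $\mu(g;\cdot)$ to a tuple of length $\ell^n$ block by block, which gives a
tuple of length $\ell^{n-1}$. Tuples are multiplied coordinatewise.

We choose tuples $\bar c_n$ in $K_0$ of length $\ell^{n-1}$ recursively. Given
$\bar c_1,\ldots,\bar c_{n-1}$, put
$$\theta_{m,n}(\bar z)=\pi(\bar c_m)\,\mu(\gamma_m^{-1}\gamma_n;\bar z)\quad(m<n),\qquad
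\Theta_n=\theta_{1,n}\circ\cdots\circ\theta_{n-1,n},$$
with $\Theta_1$ the identity. The map $\Theta_n\colon\mathbf S^{\ell^{n-1}}\to\mathbf S$ is dominant. The set
of $s\in\mathbf S$ with $s^e\notin\{\gamma_1,\ldots,\gamma_n\}$ is open. It is non-empty, because $\mathbf S$
contains a non-trivial torus, which is infinite and divisible. Since $\pi(K_0)$ is dense, we can choose
$\bar c_n$ with
\begin{equation}\label{eq:avoid}
\Theta_n(\pi(\bar c_n))^e\notin\{\gamma_1,\ldots,\gamma_n\}.
\end{equation}

For $j,n\ge1$ let $\bar z_{j,n}$ be a tuple of $\ell^{n-1}$ unknowns, and write $y_j=\bar z_{j,1}$. Order the
pairs $(j,n)$ lexicographically. By Lemma \ref{lem:acyclic} the system
$$\bar z_{j,n}=\bar c_n\,\mu\bigl(k_n^{-1}y_{j+1}^e;\bar z_{j,n+1}\bigr)\qquad(j,n\ge1)$$
has a solution in $K$. All its entries lie in $K_0$, since $K_0$ is normal and contains every $e$-th power.
Define $n_j$ by $\pi(y_j)^e=\gamma_{n_j}$.

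Fix $j$ and put $n=n_{j+1}$. Equation $(j,n)$ gives $\pi(\bar z_{j,n})=\pi(\bar c_n)$. For $m<n$, equation
$(j,m)$ gives $\pi(\bar z_{j,m})=\theta_{m,n}(\pi(\bar z_{j,m+1}))$. Hence
$\pi(y_j)=\Theta_n(\pi(\bar c_n))$, and \eqref{eq:avoid} yields $n_j>n_{j+1}$. This cannot hold for all $j$.
\end{proof}

For solvable groups we need two lemmas. Call a group \emph{reduced} if it does not contain $\QQ$. We write
$x^a=a^{-1}xa$ and $[a,x]=a^{-1}x^{-1}ax$.

\begin{lem}\label{lem:iterate}
Let $K$ be a countable n-cotorsion group, and let $M\le N$ be normal subgroups such that $V=N/M$ is abelian,
torsion-free and reduced. If $u\colon K\to K$ is polynomial, $u(1)=1$ and $u(K)\subseteq N$, then some iterate
of $u$ maps $K$ into $M$.
\end{lem}

\begin{proof}
As $u(1)=1$, we can write $u(y)$ as a product of conjugates of $y^{\pm1}$ by constants. So $u$ induces an
endomorphism $\alpha$ of $V$, and it suffices to show that $\alpha$ is nilpotent. Write $V$ additively and
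consider the descending chain $V_n=n!\,\alpha^nV$.

For any elements $a_n\in N$ the system $y_n=a_n\,u(y_{n+1})^{n+1}$, $n\ge0$, has a solution. It lies in $N$,
and in $V$ we have
$$y_0\equiv\sum_{j\le n}j!\,\alpha^ja_j\pmod{V_{n+1}}.$$
If $V_n\ne V_{n+1}$ for infinitely many $n$, then suitable choices of the $a_n$ give $2^{\aleph_0}$ values of
$y_0$. So there is $m$ with $V_n=V_m$ for all $n\ge m$. Then $V_m=(n+1)\alpha V_m\subseteq(n+1)V_m$ for all
$n\ge m$. Thus $V_m$ is divisible, hence zero, and $\alpha^m=0$.
\end{proof}

\begin{lem}\label{lem:series}
A solvable, locally nilpotent, torsion-free, reduced group $M$ has a finite characteristic series whose
factors are abelian, torsion-free and reduced.
\end{lem}

\begin{proof}
Roots are unique in a torsion-free locally nilpotent group. In particular, an element that commutes with a
non-zero power of $x$ commutes with $x$. Let $A$ be normal in $M$, with centralizer $C$. Then $M/C$ is
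torsion-free, and we claim that it is reduced.

Otherwise there are $x\notin C$ and elements $t_n$ with $t_n^n\in xC$ for all $n\ge1$. By local nilpotency
there is $a\in A$ such that $b=[a,x]$ is non-trivial and commutes with $x$. Put $z=t_n^n$. It acts on $A$ as
$x$ does, so $z^a=zb^{-1}$ commutes with $z$. Hence $t_n^a$ commutes with $t_n$, and $[a,t_n]^n=[a,z]=b$. So
$b$ has roots of all orders. By uniqueness they generate a copy of $\QQ$, a contradiction.

Now use induction on the derived length. Let $A$ be the last non-trivial term of the derived series, $C$ its
centralizer, and $Z\ge A$ the center of $C$. The claim, applied in $M$ and in $C$, shows that $M/C$ and $C/Z$
are torsion-free and reduced. Both have smaller derived length than $M$, and $Z$ is abelian.
\end{proof}

A group has \emph{unique roots} if all the maps $y\mapsto y^n$, $n\ge1$, are injective. Bi-orderable groups
are examples.

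\begin{thm}\label{thm:classes}
Let $G$ be a countable group which is linear over a field, is virtually solvable, or has unique roots. Then
each of the properties n-slender, cm-slender, inverse limit slender, slender and lch-slender is equivalent to
$G$ being torsion-free and reduced.
\end{thm}

\begin{proof}
Each of the five properties implies lch-slenderness, and hence that $G$ is torsion-free and reduced. For the
converse, by Theorem \ref{thm:main} and \eqref{eq:chain}, it suffices to show that every n-cotorsion subgroup
$K$ of such a group $G$ is trivial.

Suppose first that $K=\{k_1,k_2,\ldots\}$ has unique roots, and that $y\mapsto y^n$ is not onto for some
$n\ge1$. We choose maps $w_j(y)=a_jy^n$ recursively. The composite $w_1\circ\cdots\circ w_{j-1}$ is injective,
so $k_j$ has at most one preimage under it. Choose $a_j$ so that the image of $w_j$ misses this preimage. Then
no solution of \eqref{eq:system} has $y_1=k_j$, for any $j$, which is a contradiction. So $K$ is divisible.
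Being torsion-free and reduced, it is trivial.

In the other two cases $K$ has a solvable normal subgroup $K_0$ of some finite index $e$; in the linear case
this is Proposition \ref{prop:linear}. Lemmas \ref{lem:iterate} and \ref{lem:series} give the following.
\begin{itemize}
\item[$(*)$] If $N\le K_0$ is locally nilpotent and normal in $K$, then every polynomial map $u\colon K\to K$
with $u(1)=1$ and $u(K)\subseteq N$ has an iterate that is identically $1$.
\end{itemize}

We show by downward induction that each term $K_0^{(i)}$ of the derived series is locally nilpotent. Assume
this for $N=K_0^{(i+1)}$. For $g\in K_0^{(i)}$ apply $(*)$ to $u(y)=[[y,g],g]$. It shows that
$[y,g,\ldots,g]=1$ for all $y$ once $g$ is repeated often enough. So $K_0^{(i)}$ is a solvable Engel group,
and such groups are locally nilpotent by Gruenberg's theorem \cite{Gruenberg}.

Finally apply $(*)$ to $N=K_0$ and $u(y)=y^e$. It follows that $K$ has finite exponent, and hence is trivial.
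\end{proof}

\end{document}
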